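\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{\bf Example}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\HH}{\mathrm H}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rB}{\mathrm B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sL}{\mathscr L}
\newcommand{\bW}{\mathbf W}
\newcommand{\st}{\mathsf t}
\newcommand{\ee}{\mathbf e}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
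\let\wh\widehat
\begin{document}

\title{Regulators of modular units in arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Mellit--Brunault formula, for closed paths, from $K_2$ to every weight~$n$. Up to explicit residues, the periods of the Goncharov regulator of an arbitrary weight~$n$ cocycle made of Siegel units are values at $s=n$ of $L$-series of weight~2 cusp forms. This covers all modular units defined over~$\Q$. Consequences for Mahler measures are discussed.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The Mahler measure of a polynomial in $n$ variables can sometimes be reduced to the integral of a regulator form of weight $n$ on a curve. Be\u\i linson's conjectures then predict that it is an $L$-value of the curve at $s=n$. For $n=2$ and curves parameterised by modular units, the tool that confirms the prediction is the Mellit--Brunault formula, proved in Zudilin's paper \cite{Zu14} and extended to all Siegel units by Brunault~\cite{Br16}. An analogue for $n=3$ is asked for in \cite[Section~4]{Zu14}. Here we give one for all~$n$.

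\medskip
Let $\sL_k(z)$ be the real part (for $k$ odd) or $i$ times the imaginary part (for $k$ even) of $\sum_{j=0}^{k-1}\frac{2^jB_j}{j!}\log^j|z|\,\mathrm{Li}_{k-j}(z)$, where $B_1=-\frac12$. For $n\ge3$, Goncharov's regulator form \cite{Go02} is
\begin{equation}
\eta_n(f,h):=i\sL_{n-1}(f)\,\d\arg h-\log|h|\sum_{k=2}^{n-1}\frac{2^kB_k}{k!}\log^{k-2}|f|\;\vartheta_{n-k}(f),
\label{eta}
\end{equation}
where $\vartheta_j(f):=\sL_j(f)\,\d\log|f|$ for $j\ge2$ and
$$
\vartheta_1(f):=\log|f|\,\d\log|1-f|-\log|1-f|\,\d\log|f|.
$$
The form considered in \cite[Section~4]{Zu14} is $-\eta_3$. Let $\mathbb K$ be the function field of a curve over $\overline\Q$ and let $\mathcal B_k(\mathbb K)$ be its polylogarithmic groups \cite{Go95}, on which $\sL_k$ is well defined. A sum
$$
\xi=\sum_jc_j\{f_j\}_{n-1}\otimes h_j,\qquad c_j\in\Q,
$$
is a \emph{cocycle of weight $n$} if $\sum c_j\{f_j\}_{n-2}\otimes(f_j\wedge h_j)=0$ in $\mathcal B_{n-2}(\mathbb K)\otimes\Lambda^2\mathbb K^\times\otimes\Q$. For $n=3$ the condition is $\sum c_j(1-f_j)\wedge f_j\wedge h_j=0$. The form $\eta_n(\xi):=\sum c_j\eta_n(f_j,h_j)$ is then closed, and its integral around a point $x$ is $2\pi i$ times
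$$
\operatorname{Res}_x\xi:=\sum_jc_j\operatorname{ord}_x(h_j)\,\sL_{n-1}(f_j(x)).
$$

Write $\ee(z)=e^{2\pi iz}$ and $q=\ee(\tau)$, where $\tau$ is in the upper halfplane~$\mathbb H$. To a nonzero $a\in\Q^2/\Z^2$, with $0\le a_1<1$, is attached the Siegel unit
$$
g_a(\tau):=q^{B_2(a_1)/2}\prod_{m\ge0}\bigl(1-q^{m+a_1}\ee(a_2)\bigr)\prod_{m\ge1}\bigl(1-q^{m-a_1}\ee(-a_2)\bigr).
$$
Call a unit on $Y(N):=\Gamma(N)\backslash\mathbb H$ a \emph{Siegel product} if some power of it is a product of functions $g_a^{\pm1}$. Roots of nonzero rational numbers qualify, since the product of the $g_a$ over the points of prime order $\ell$ equals~$\ell$. So does every modular unit with a rational $q$-expansion: a power of it is a constant times a Siegel product \cite{KL81}, and we can multiply the Galois conjugates of this identity.

For $u,v\in\R^2$ put $u(\tau):=u_1\tau+u_2$ and $\Delta=\Delta(u,v):=u_1v_2-u_2v_1$, and let $\{u,v\}$ be the geodesic from the zero of $u(\tau)$ to that of $v(\tau)$. By the Manin--Drinfeld theorem, each $\gamma\in\HH_1(Y(N),\Q)$ can be written as $\gamma^0+\sum_x\mu_x\gamma_x$. Here $\gamma_x$ is the loop around the cusp $x$, the $\mu_x$ are rational, and all Eisenstein series of weight 2 have period zero on~$\gamma^0$.

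\begin{theorem}
\label{th1}
Let $\xi$ be a cocycle of weight $n\ge3$ in which all $f_j$, $1-f_j$ and $h_j$ are Siegel products on $Y(N)$. There exist a multiple $N'$ of $N$ and a function $\psi$ on $(\Z/N'\Z)^4$, with values in a cyclotomic field, such that for every $\gamma\in\HH_1(Y(N),\Q)$
\begin{equation}
\int_\gamma\eta_n(\xi)=\frac{L(F,n)}{(2\pi i)^{n-1}}+2\pi i\sum_x\mu_x\operatorname{Res}_x\xi,
\label{main}
\end{equation}
where $F$ is the weight $2$ cusp form
\begin{equation}
F(\tau):=\sum_{\substack{(u,v)\in\Z^4/\Gamma(N')\\\Delta(u,v)>0}}\psi(u,v)\,\bigl(\gamma^0\cdot\{u,v\}\bigr)\,q^{\Delta(u,v)}
\label{F}
\end{equation}
and the dot denotes the intersection number on $Y(N)$.
\end{theorem}

Over $\Q$ the $L$-value is determined up to a rational factor.

\begin{theorem}
\label{th2}
Let $\xi$ be a cocycle of weight $n\ge3$ in which all $f_j$, $1-f_j$ and $h_j$ are units on $Y_1(N)$ defined over $\Q$, and let $E/\Q$ be an elliptic curve. For $\gamma$ in the Hecke component of $\HH_1(Y_1(N),\Q)$ attached to $E$,
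$$
\int_\gamma\eta_n(\xi)\in\Q\cdot\frac{L(E,n)}{(2\pi i)^{n-1}}.
$$
\end{theorem}

Earlier formulas in higher weight concern special elements. Be\u\i linson \cite{Be86} treated products of two Eisenstein symbols, and his result was made explicit by Brunault \cite{Br17} and Wang~\cite{Wa20}. It says nothing about a given cocycle, because the rank of the $K$-group is unknown. The closest result to ours is due to Brunault and Zudilin \cite{BZ23}, who computed the regulator of the weight 3 cocycles $\xi(a,b)$ constructed in~\cite{Br20}. To use it for another cocycle one has to express that cocycle through the $\xi(a,b)$, as was done for one Mahler measure in~\cite{Br23}. Theorems~\ref{th1} and~\ref{th2} need no such expression and hold in every weight.

The proof shows that $\xi$ is cohomologous to a product of two Eisenstein series, up to terms with Eisenstein periods. The necessary primitives come from fundamental groups of elliptic curves punctured at torsion points. That there are enough of them follows from a vanishing theorem for the homology of $GL_d(\Q)$, $d\ge3$, and from a direct computation with lattice sums for $d=2$.

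Several ideas are borrowed. The link between fundamental groups and the homology of $GL_d$ is Goncharov's \cite{Go08}; see also \cite{SV20} for $d=2$. Lemma~\ref{koszul} adapts results of Charlton, Radchenko and Rudenko \cite{CRR25} on the Steinberg module. The Lie-theoretic treatment of iterated Eisenstein integrals follows Brown \cite{Bro14} and Hain and Matsumoto~\cite{HM20}.

\medskip
The theorems are proved in Section~\ref{s2} and illustrated in Section~\ref{s3}. Section~\ref{s4} states what remains open.

\section{Proof of the regulator formula}
\label{s2}

\subsection*{Eisenstein series and systems}
Put $H:=\Q^2$ and $y:=\Im\tau$. For a finite-dimensional $\Q$-vector space $V$, let $\cS(V)$ be the space of $\Q$-valued Schwartz functions on $V\otimes H\otimes\Af$, let $\cS^0(V)$ consist of those vanishing at $0$, and let $\cP(V)$ be the space of polynomials on $V\otimes H$.

For $V=\Q^d$ we normalise the Fourier transform so that the indicator $1_a$ of $a+\wh\Z^{2d}$ goes to the function $\ee(\sum\Delta(a_i,u_i))$ supported on $\Z^{2d}$. For $p\in\cP(V)$, let $p(D)$ be the constant coefficient operator in $u$ which multiplies $\ee(\sum\Delta(x_i,u_i))$ by $p(x)$. For $d\le2$ set
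$$
\langle\phi p,\Phi\rangle:=\sum_{u\in(H\setminus0)^d}\wh\phi(u)\,(p(D)\Phi)(u).
$$
These sums may converge only conditionally. Call $\Phi(u,v)$ \emph{tame} if it is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ and is $O(|u|^{-2}|v|^{-2})$ for $|u|,|v|\ge1$.

\begin{lemma}
\label{sum}
Let $\Phi$ be tame and $a,b\in\R^2\setminus\Z^2$. The sum of $\ee(\Delta(a,u)+\Delta(b,v))\Phi(u,v)$ over the lattice points with $2^j\le|u|<2^{j+1}$ and $2^k\le|v|<2^{k+1}$ is $O(2^{-\max(j,k)})$. The estimate is locally uniform in $a,b$, and uniform in definable families of $\Phi$ obeying a common bound.
\end{lemma}

\begin{proof}
Say $j\ge k$. Sum first along a coordinate of $u$ in which the character is nontrivial. By o-minimality, the real and imaginary parts of $\Phi$ have boundedly many intervals of monotonicity on each such line. By partial summation, each of the $O(2^{j+2k})$ lines contributes $O(2^{-2j-2k})$.
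\end{proof}

By dominated convergence, such a series has the same sum over expanding balls for every Euclidean norm, and the sum is continuous in $a,b$. If the terms with $\Delta=0$ vanish, it is also the limit of the series weighted by $|\Delta|^{-\varepsilon}$ as $\varepsilon\to0^+$. Sums with $d=1$ are handled in the same way.

Define the space of coinvariants $\cE:=(\cS^0(\Q)\otimes\cP(\Q))_{\Q^\times}$ and, for $e\in\cE$,
$$
\sigma(e):=\frac i{2\pi^2}\Bigl\langle e,\frac y{|u(\tau)|^2}\Bigr\rangle,\qquad
\omega(e):=\frac1{4\pi^2}\Bigl\langle e,\frac{\d\tau}{u(\tau)^2}\Bigr\rangle .
$$
Then $\d\sigma=\omega-\bar\omega$, and Kronecker's limit formula gives $\sigma(1_a)=\log|g_a|/(\pi i)$. The form $\omega(1_ax_1^k)$ is an Eisenstein series of weight $k+2$ with constant term
\begin{equation}
(-1)^kB_{k+2}(a_1)\,\d\tau/(k+2).
\label{const}
\end{equation}
For a prime $\ell$ put $(\ell):=\sum_{\ell a=0,\,a\ne0}1_a$, so that $\sigma((\ell))=\log\ell/(\pi i)$.

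The elements $(\ell)$ span the kernel of $\cE\to\cE^+:=(\cS(\Q)\otimes\cP(\Q))_{\Q^\times}$. After rescaling, a class in $\cE^+$ is represented by functions $\wh\phi$ on $\Z^2$ which are periodic modulo some $N$ and supported on vectors of order $N$ modulo~$N$. Their values can be read off from the constant terms at the cusps, because $L(\chi,k+2)\ne0$. Hence $\ker\omega$ is spanned by the $(\ell)$, and $\sigma$ is injective on~$\cE$.

All these objects have conjugates indexed by $t\in\wh\Z^\times$, obtained by replacing $1_{(a_1,a_2)}$ with $1_{(a_1,ta_2)}$. We suppress $t$ from the notation and put $T:=\{t\equiv1\bmod4\}$.

Let $GL(H)$ act on the factor $\cP(V)$ only, twisted by $(\Lambda^2H)^{-\dim V}$. The dual of $\Sym^lH\otimes(\Lambda^2H)^m$ is said to have \emph{type} $(l,m)$ and \emph{twist}~$m$; thus $\cE$ has twist~1. By an element of type $(l,m)$ we mean an equivariant map from this representation. The functions and forms attached to it take values in $\Sym^lH\otimes\CC$.

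A \emph{system} consists of the following data: a Lie coalgebra $(\cL,\delta)$ over $\Q$ with an algebraic action of $GL(H)$, all twists being positive; an equivariant linear map $\epsilon\colon\cL\to\cE$; and, for each $t$, a smooth map $s$ from $\mathbb H$ to the pronilpotent Lie algebra $\mathfrak g:=\operatorname{Hom}(\cL,\CC)$. With $A:=\omega\circ\epsilon$ and $\bar A:=\bar\omega\circ\epsilon$, we require that
\begin{itemize}
\item[(i)] $s=\sigma\circ\epsilon$ in twist 1;
\item[(ii)] $\d e^s=Ae^s-e^s\bar A$;
\item[(iii)] on each finite-dimensional subrepresentation, $s$ is $\Gamma(N)$-equivariant and depends only on $t\bmod N$, for some $N$.
\end{itemize}
Direct sums of systems are systems. We view $\xi\in\Lambda^2\cL$ as an alternating form on $\mathfrak g$, so that $(\delta P)(x,x')=[x,x'](P)$, and define
\begin{equation}
r(\xi):=\sum_{k\ge1}\frac{B_k}{k!}\,\xi\bigl(s,\ad_s^{k-1}(A-(-1)^k\bar A)\bigr).
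\label{r}
\end{equation}
By (ii) and the formula for the derivative of the exponential,
\begin{equation}
\d s(P)=r(\delta P)\quad\text{for $P$ of twist at least 2}.
\label{exact}
\end{equation}
On products of elements of twist 1, the map $r$ is induced by
$$
r(e\wedge e')=-\tfrac12\bigl(\sigma(e)(\omega+\bar\omega)(e')-\sigma(e')(\omega+\bar\omega)(e)\bigr),\qquad e,e'\in\cE .
$$

Theorems~\ref{th1} and~\ref{th2} will be deduced from a statement which is not limited to classical polylogarithms.

\begin{theorem}
\label{th3}
In any system, let $\xi\in\Lambda^2\cL$ have type $(0,n)$ and satisfy $\delta\xi=0$. There is $\alpha\in\Lambda^2\cE$ of type $(0,n)$ such that, for every $t$, the form $r(\xi)-r(\alpha)$ is closed and has the periods of an Eisenstein series of weight~$2$.
\end{theorem}

We first compute the periods of $r(\alpha)$. Call $\tau$ \emph{generic} if it lies on no geodesic joining two cusps.

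\begin{lemma}
\label{period}
There is a linear map $b$ from $\Lambda^2\cE$ to equivariant functions of generic $\tau$ such that, for $\alpha$ represented by $\phi p\in\cS(\Q^2)\otimes\cP(\Q^2)$,
$$
\int_{\tau_0}^{\tau_1}r(\alpha)=\frac{\langle\phi p,\nu\Delta^{-2}\rangle}{(2\pi i)^3}+b(\alpha)(\tau_1)-b(\alpha)(\tau_0).
$$
Here $\nu(u,v)\in\{0,\pm1\}$ is the signed number of times the path crosses $\{u,v\}$ from right to left.
\end{lemma}

\begin{proof}
We have $r(\alpha)=\langle\phi p,\rho\rangle$ with
$$
\rho=\frac{-i}{8\pi^4}\Bigl(\frac y{|u(\tau)|^2}\Re\frac{\d\tau}{v(\tau)^2}-\frac y{|v(\tau)|^2}\Re\frac{\d\tau}{u(\tau)^2}\Bigr).
$$
For $w=u(\tau)/v(\tau)$ we have $\d w=\Delta\,\d\tau/v(\tau)^2$ and $\Im w=y\Delta/|v(\tau)|^2$. With $\theta=\arg w$ this gives
$$
\rho=\frac i{4\pi^4}\,\Delta^{-2}\sin^2\theta\,\d\theta .
$$
The geodesic $\{u,v\}$ is the locus $\theta\equiv\pi/2\bmod\pi$. Away from it, take $\theta$ modulo $\pi$ in $(-\pi/2,\pi/2)$ and put $\Phi:=\frac i{4\pi^4}\Delta^{-2}\int_0^\theta\sin^2$. This is a primitive of $\rho$, and it drops by $(2\pi i)^{-3}\Delta^{-2}$ on crossing the geodesic from right to left.

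As a function of $(u,v)$, the primitive is antisymmetric, homogeneous of degree $-2$ in each vector, and analytic across $\Delta=0$. It extends analytically to the closure of each of the regions $\pm\Re w>0$. Hence it is tame together with its derivatives. The same holds for $\nu\Delta^{-2}$, since $\nu\ne0$ forces $|\Delta|\gg|u|\,|v|$. It remains to apply $p(D)$, sum by Lemma~\ref{sum}, and put $b(\alpha):=\langle\phi p,\Phi\rangle$.
\end{proof}

\subsection*{Hyperplane arrangements}
Let $\dim V=d\ge1$. A finite set $\mathcal A$ of lines in $V^*$ has an Orlik--Solomon algebra \cite{OT92} and a holonomy Lie algebra $\mathfrak t(\mathcal A)$. The latter has generators $\st_\lambda$, $\lambda\in\mathcal A$, and relations $[\st_\lambda,\sum_{\lambda'\subset\Pi}\st_{\lambda'}]=0$ for the planes $\Pi\supset\lambda$. Both are graded by the degree and by the span of the lines involved.

Given $x\in V\otimes H\otimes\Af$, call $\lambda$ \emph{allowed} if $\lambda(x)\ne0$. Let $\St_x$ and $\rB_x$ be the parts of degree $d$ and span $V^*$ of the Orlik--Solomon algebra and of $\mathfrak t(\mathcal A)^*$, in the direct limit over allowed~$\mathcal A$. Let $\St(V)$ and $\rB(V)$ be the spaces of locally constant, compactly supported functions of $x$ with values in $\St_x$ and $\rB_x$, tensored with $\cP(V)$. Dualising the bracket makes
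$$
\cD:=\bigoplus_{d\ge1}\cD_d,\qquad\cD_d:=\rB(\Q^d)_{GL_d(\Q)},
$$
a graded Lie coalgebra, with $\cD_1=\cE$. We write $\Lambda^k\rB(V)$ for the antisymmetric part of $\bigoplus_{V=V_1\oplus\dots\oplus V_k}\rB(V_1)\otimes\dots\otimes\rB(V_k)$, so that the coinvariants of these spaces make up $\Lambda^k\cD$.

Here are explicit elements. For a finite set $J$, consider families $(\varphi_j)_{j\in J}$, where $\varphi_j$ is a Lie polynomial in letters $\st_k$, $k\in J$, taken modulo $\st_j$ and modulo words with a repeated letter. They form a Lie algebra for the Ihara bracket
\begin{equation}
[\varphi,\varphi']_j=[\varphi_j,\varphi_j']-\partial_\varphi\varphi_j'+\partial_{\varphi'}\varphi_j,
\label{ihara}
\end{equation}
where $\partial_\varphi$ is the derivation $\st_k\mapsto[\varphi_k,\st_k]$. The holonomy Lie algebra of the forms $z_j-z_k$ maps to it: the generator for $z_j-z_k$ goes to the family with $\varphi_j=\st_k$, $\varphi_k=\st_j$ and other entries zero. For $J=\{0,\dots,d\}$, let $C_d$ be the coefficient of the word $\st_1\cdots\st_d$ in~$\varphi_0$. In the coordinates $x_j=z_j-z_0$, it belongs to $\rB_x$ whenever $0,x_1,\dots,x_d$ are distinct.

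Let $\mathfrak i_N$ be the analogous Lie algebra for $J=\Sigma:=N^{-1}\Z^2/\Z^2$, in which each letter $\st_a$ is replaced by the space $\Sym H\cdot\st_a$ and $\partial_\varphi$ commutes with the action of $H$ by derivations. Its graded dual $\cF_N$ is spanned by functionals $(a_0;a_1,\dots,a_d;p)$ with distinct~$a_j$. Such a functional pairs $p\in\cP(\Q^d)$ with the coefficient of $\st_{a_1}\cdots\st_{a_d}$ in $\varphi_{a_0}$, by the rule $(p,e^x)\mapsto p(x)$. The map
\begin{equation}
\cF_N\to\cD,\qquad(a_0;a_1,\dots,a_d;p)\mapsto C_d\otimes1_{(a_1-a_0,\dots,a_d-a_0)}\,p,
\label{FD}
\end{equation}
respects cobrackets. Indeed, both are dual to \eqref{ihara}, and the decompositions of $\Q^d$ that occur are unimodular.

\begin{lemma}
\label{koszul}
The images of the maps \eqref{FD} span $\cD$, and the sequence
$$
0\to\rB(V)\to\Lambda^2\rB(V)\to\dots\to\Lambda^d\rB(V)\to\St(V)\to0
$$
is exact.
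\end{lemma}

\begin{proof}
Fix $x$ and a finite allowed $\mathcal A$. Choose $v\in V$ outside its hyperplanes, and normalise the forms by $\lambda(v)=1$. If $v$ avoids finitely many further hyperplanes, then all differences $\lambda-\lambda'$ are allowed as well. Let $\mathcal A^+$ be obtained by adjoining them.

A plane containing some $\lambda\in\mathcal A$ has only one line vanishing at~$v$. The defining relations therefore show that the $\st_\lambda$, $\lambda\in\mathcal A$, generate a subalgebra which is an ideal of $\mathfrak t(\mathcal A^+)$. It contains the whole part of span~$V^*$. On this subalgebra, the element $C_d$ formed with a basis $\lambda_1,\dots,\lambda_d$ from $\mathcal A$ is the coefficient of $\st_{\lambda_1}\cdots\st_{\lambda_d}$, by~\eqref{ihara}. So such elements span~$\rB_x$. After scaling, a Schwartz function is a combination of the $1_a$, and the first claim follows.

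The differences are forms on $V/\Q v$. Repeating the construction there, we embed $\mathcal A$ in an allowed supersolvable arrangement. Its Orlik--Solomon algebra is Koszul \cite{SY97}, and so is the cohomology of its holonomy Lie algebra. The part of degree $d$ and span $V^*$ of this statement is exactness at the point $x$, which suffices.
\end{proof}

The next two lemmas show that the last term of this sequence has no homology for $d\ge3$. We extend scalars to~$\CC$.

If an irreducible representation of $GL_d(\Q_\ell)$ has cuspidal support $\{\rho_j|\det|^{e_j}\}$ with $\rho_j$ unitary and $e_j$ real, call the $e_j$ its \emph{exponents}. Representations with different cuspidal supports have no Ext groups between them. The matrices of rank $\varrho$ in $(\Q_\ell^d)^k$ carry a representation which is induced, without normalisation, from the stabiliser of a $\varrho$-dimensional subspace, the block $GL_{d-\varrho}$ acting trivially. Hence:
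\begin{itemize}
\item[$(*)$] every irreducible subquotient of the Schwartz space of the matrices of rank less than $d$ has $|\cdot|^{(d-1)/2}$ in its cuspidal support.
\end{itemize}

Let $\wh X_d$ be the tower of reductive Borel--Serre compactifications for $GL_d$, and let $j$ be the inclusion of the open stratum.

\begin{lemma}
\label{exponent}
Let $R$ be an irreducible algebraic representation of $GL_d$ whose highest weight has no positive entry, and let $\Pi$ be an irreducible subquotient of $\HH^*(\wh X_d,j_*R^*)$, the direct image being underived. All exponents of $\Pi_\ell$ are at most $(d-1)/2$. If equality occurs at an unramified prime, then $\Pi$ is a unitary character.
\end{lemma}

\begin{proof}
The infinitesimal character $\kappa_1>\dots>\kappa_d$ of $R$ satisfies $\kappa_i\le(d+1)/2-i$. The sheaf $j_*R^*$ is the weighted cohomology complex \cite{GHM94} which retains only the highest weight along each boundary stratum. Its Verdier dual discards only the lowest weight for each maximal parabolic subgroup.

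By Nair's theorem \cite{Na99}, weighted cohomology is Franke's weighted $L^2$-cohomology. By \cite[Theorems 14 and 16]{Fr98}, that of the dual complex is computed by the automorphic forms whose constant terms omit the extreme exponent, and these are filtered by representations induced from the discrete spectrum with dominant parameter. After dualising, this says that $\Pi$ is a subquotient of the finite part of an induced representation
$$
\Pi_1|\det|^{s_1}\times\dots\times\Pi_k|\det|^{s_k},\qquad s_1\ge\dots\ge s_k,
$$
of infinitesimal character $\kappa$, where $\Pi_i$ is a unitary discrete automorphic representation of $GL_{d_i}$, and where $d_1s_1<\kappa_1+\dots+\kappa_{d_1}$ if $k>1$.

Each $s_i$ is the mean of $d_i$ entries of $\kappa$, so $s_i\le(d-d_i)/2$. By the classification of the unitary dual \cite{Ta86}, the exponents of $\Pi_{i,\ell}$ are at most $(d_i-1)/2$, with equality in the unramified case only for a character. This proves the bound. If it is attained, the block in question carries $\kappa_1,\dots,\kappa_{d_i}$. Then $i=1$, and therefore $k=1$ and $s_1=0$. Finally, a discrete automorphic representation with a one-dimensional local component is a character, by strong approximation.
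\end{proof}

\begin{lemma}
\label{vanish}
If $d=\dim V\ge3$, then $\HH_*(GL(V),\St(V))=0$ in all degrees.
\end{lemma}

\begin{proof}
Put $G=GL(V)$, and replace $\cP(V)$ by an irreducible constituent~$R$. Consider the poset of flags $\bW=(W_1\subset\dots\subset W_k)$, $k\ge0$, of proper nonzero subspaces, ordered by refinement. Put $W_0=0$ and $W_{k+1}=V$. Let $U_\bW$ be the unipotent radical and $M_\bW$ the Levi quotient of the stabiliser of~$\bW$.

\emph{Step 1.} Restriction makes $\mathsf F(\bW):=\cS^0(W_1)\otimes R$ a functor on the poset. At a point $x\ne0$, its homology is that of the contractible poset of all flags relative to the flags with $W_1\not\ni x$. The latter retract to the flags of subspaces not containing~$x$. These subspaces are exactly the intersections of allowed hyperplanes. By the theorems of Folkman and Orlik--Solomon \cite{OT92}, the relative homology is $\St_x$, in degree $d-1$. So we must show that the $G$-equivariant homology of the poset with coefficients in $\mathsf F$ vanishes.

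\emph{Step 2.} Let $\mathcal R$ be the category of flags in which a morphism $\bW\to\bW'$ is a coset $U_{\bW'}g$ with $\bW'$ refining $g\bW$. The derived left Kan extensions of $\mathsf F$ to $\mathcal R$ are the functors
$$
\bW\mapsto\cS^0(W_1)\otimes\HH_i(U_\bW,R).
$$
A functor on $\mathcal R$ supported on one $G$-orbit of flags has, up to shift, the homology of $M_\bW$ with coefficients in its value tensored with the Steinberg module. The central element of $M_\bW$ which is $2^j$ on $W_{j+1}/W_j$ acts trivially on $\cS^0(W_1)$, and with eigenvalues less than 1 on $\HH_i(U_\bW,R)$ for $i>0$. So only $i=0$ contributes.

\emph{Step 3.} Let $K(W):=\ker(\cS(V)\to\cS(W))$. The complex $\bigoplus_{\bW'\subset\bW}K(\max\bW')$, indexed by subflags with $\max\emptyset=0$, is a resolution of $\cS^0(W_1)$. Indeed, at $x\ne0$ it is the augmented chain complex of the simplex with vertices the $W_j\not\ni x$. Tensor it with $R$ and take $U_\bW$-coinvariants, which is exact on smooth representations.

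The terms with $\bW'$ in one $G$-orbit are supported on the refinements of these flags, and such refinements form the category $\mathcal R$ of the Levi quotient. It therefore suffices to fix $\bW$, put $W=W_k$ and $M=M_\bW$, and treat the category $\mathcal R$ of $M$ with the coefficients obtained from $K(W)_{U_\bW}\otimes R_{U_\bW}$ by taking unipotent coinvariants.

For a neat arithmetic group, the analogue of $\mathcal R$ is opposite to the exit path category of the reductive Borel--Serre compactification, and computes its cohomology with constructible coefficients~\cite{Ja20}. Resolving $K(W)_{U_\bW}$ by projective smooth $M(\Af)$-modules, we thus obtain a spectral sequence starting from its Tor groups with the contragredient of $\HH^*(\wh X_M,j_*R_{U_\bW}^*)$. Tor commutes with direct limits. So we may replace this cohomology by an irreducible subquotient $\Pi=\Pi_1\otimes\dots\otimes\Pi_{k+1}$, and Lemma~\ref{exponent} applies to each factor. Likewise we may replace $K(W)$ by the quotients
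$$
\bigotimes_{\ell<\ell_0}\cS(W)_\ell\otimes K(W)_{\ell_0}\otimes\bigotimes_{\ell>\ell_0}\cS(V)_\ell
$$
of an exhaustive filtration indexed by the primes~$\ell_0$. It is enough to find one prime at which all local Ext groups into $\Pi$ vanish.

\emph{Step 4.} Let $d_1,\dots,d_{k+1}$ be the block sizes. In the unnormalised induction of $\Pi_\ell$ to $GL_d$, the exponents coming from the $i$th block are at most $(d-1)/2-\sum_{j>i}d_j$. Take an unramified $\ell>\ell_0$. As $d>2$, Frobenius reciprocity and $(*)$ give the vanishing at $\ell$ unless $\Pi_{k+1}$ is a unitary character.

In that case work at~$\ell_0$. Filter $K(W)_{\ell_0}$ by the rank $\varrho\in\{1,2\}$ of the image of $x$ in $(V/W)\otimes H$. Taking coinvariants for $\operatorname{Hom}(V/W,W)$ integrates over $\varrho$ copies of~$W$. The result is a sum of modules
$$
C_c^\infty(W_{\ell_0}^{2-\varrho})\,|\det|^\varrho\;\boxtimes\;C_c^\infty\bigl(\text{$\varrho$-frames in }(V/W)_{\ell_0}\bigr)
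$$
for $GL(W)\times GL(V/W)$.

If $\varrho<d_{k+1}$, the modulus character of the stabiliser of a frame is not unitary on the centre of its block $GL_{d_{k+1}-\varrho}$. By Shapiro's lemma the second factor has no Ext into a unitary character. If $\varrho=d_{k+1}$, then $w:=\dim W>2-\varrho$. By $(*)$, every subquotient of the first factor has the exponent $(w-1)/2+\varrho$. But the induction of $\Pi_1\otimes\dots\otimes\Pi_k$ to $GL(W)$ has exponents at most $(w-1)/2$. The Ext groups vanish in both cases.
\end{proof}

\subsection*{Rank two}
For $d=2$ the homology does not vanish. The following two lemmas match it with periods and with constants.

\begin{lemma}
\label{inj}
Let $\alpha\in\Lambda^2\cE\otimes\CC$ have type $(l,m)$, and let $\alpha$ be rational if $m=2$. If $r(\alpha)$ has an equivariant primitive for every $t\in T$, then $\alpha\in\delta\cD_2\otimes\CC$.
\end{lemma}

\begin{proof}
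Let $V=\Q^2$ and $G=GL(V)$. By Lemma~\ref{koszul}, $\Lambda^2\cE/\delta\cD_2=\St(V)_G$. Let $\St$ be the Steinberg module, that is, the degree zero divisors on $\mathbb P(V)$. Checking at each $x$ gives an exact sequence
\begin{equation}
0\to\St(V)\to\St\otimes\cS(V)\otimes\cP(V)\to\bigoplus_{W\in\mathbb P(V)}\cS(W)\otimes\cP(V)\to\cP(V)\to0 .
\label{four}
\end{equation}
We show first that $\alpha$ vanishes in the coinvariants of the second term.

Let $S\ni2$ be a finite set of primes outside which the Schwartz functions in $\alpha$ are indicators of the standard lattice. Let $\mathcal Q$ be the space of elements of type $(l,m)$ in the analogous coinvariants for $GL_2(\Z[1/S])$, with complex Schwartz functions over $\Q_S=\prod_{\ell\in S}\Q_\ell$. Define $\mathcal Q'$ in the same way, with $\wh\phi$ supported on $\Delta\in\Q_S^\times$.

The map $\mathcal Q'\to\mathcal Q$ is onto. Indeed, the Fourier transform replaces $V$ by $V^*$ and twists by $|\det|^2$. By $(*)$, the functions $\wh\phi$ on singular matrices over $\Q_\ell$ therefore always have the exponent $3/2$. On the other hand, modular symbols with coefficients dual to $\cP(V)$ have exponents at most $1/2$.

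By Cauchy's identity, the expansion of $\det(1-x)^{-2}$ contains the character of every polynomial representation of $GL_2$ with a nonzero coefficient. So $p\mapsto p(D)\Delta^{-2}$ identifies the polynomials of type $(l,m)$ with the matrix coefficients of $\Sym^l\otimes\det^{-l-m}$. For $t\in T$ consider
\begin{equation}
z_\varepsilon(\phi p):=\sum_{(u,v)}\wh\phi(u,v)\,|\Delta|^{-\varepsilon}\,\bigl(p(D)\Delta^{-2}\bigr)\,\{u,v\},
\label{z}
\end{equation}
the sum being over the bases of $\Z[1/S]^2$ modulo $\Gamma(N)$. On $\mathcal Q'$ the sum is finite. By strong approximation, $z_0$ identifies $\mathcal Q'$ with the families, indexed by $T\bmod N$, of modular symbols of weight $l+2$ on $\Gamma(N)$, where $N$ runs over the levels supported on~$S$.

The series converges on $\mathcal Q$ as well, uniformly for $\varepsilon\ge0$. This is because a fixed segment meets $O(k^{3/2})$ of the geodesics $\{u,v\}$ with $u,v\in\Z^2$ and $|\Delta|=k$, each with a coefficient $O(k^{-2})$, and $k$ has only prime factors in~$S$. Thus $z_0$ is a left inverse of a surjection, and so is injective on~$\mathcal Q$.

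Now group the terms in Lemma~\ref{period} according to the $\Z[1/S]$-span of $u$ and~$v$. The class of $r(\alpha)$ is then seen to be Poincar\'e dual to
\begin{equation}
(2\pi i)^{-3}\lim_{\varepsilon\to0^+}\Bigl(\sum_{k\text{ prime to }S}T_k\,k^{-l-m-\varepsilon}\Bigr)z_\varepsilon(\alpha),
\label{hecke}
\end{equation}
where the Hecke operators $T_k$ act semisimply. The eigenvalues of the bracket are absolutely convergent Euler products of cusp forms, and products
$$
L^S(\chi,l+m+\varepsilon)\,L^S(\chi',m-1+\varepsilon).
$$
None of them tends to zero. Hence $z_0(\alpha)=0$, and $\alpha=0$ in~$\mathcal Q$.

It follows that $\alpha$ comes from $\HH_1(G,Z)$, where $Z$ is the kernel of the last map in~\eqref{four}. Scaling by $\ell$ has no eigenvector in $C_c^\infty(\Q_\ell^2)$, so $\cS(\Q)\otimes\cP(\Q)$ has no higher homology for~$\Q^\times$. By Shapiro's lemma and the central element used in Step~2 above, the third term of \eqref{four} has homology $\cE^+\otimes\Lambda^*\Q^\times$. In degrees at most 2 this maps onto $\HH_*(G,\cP(V))=\Lambda^*\Q^\times\otimes\Q$. Therefore
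$$
\HH_1(G,Z)=(\cE/\ker\omega)\otimes\Q^\times .
$$
Lifting a function on a line by tensoring it with $1_0$, we see that the connecting map sends $e\otimes\ell$ to $\pm e\wedge(\ell)$.

These elements have twist 2, which settles the case $m\ge3$. For $m=2$ we may assume that $\alpha=\sum e_\ell\wedge(\ell)$ with rational $e_\ell$. Then $r(\alpha)$ is cohomologous to $(\pi i)^{-1}\sum\log\ell\cdot\omega(e_\ell)$. The constant terms \eqref{const} are rational and the logarithms are linearly independent over $\Q$, so all $\omega(e_\ell)$ vanish. Hence $\alpha=0$ in $\St(V)_G$.
\end{proof}

\begin{lemma}
\label{beta}
There is a linear map $\beta$ from $\cD_2$ to equivariant functions with $\d\beta=r\circ\delta$. For $m\ge2$, every locally constant function of $t\in T$ equals $\beta(P)$ for some $P\in\cD_2\otimes\CC$ of type $(0,m)$ with $\delta P=0$.
\end{lemma}

\begin{proof}
An element $w\in\rB_x$ is a closed polygon with vertices in $\mathbb P(\Q^2)$. A pair $(u,v)$ with $\Delta\ne0$ carries it to an ideal polygon in~$\mathbb H$. Let $\nu_w$ be the winding number of that polygon around a generic~$\tau$. For $P=w\otimes\phi p$ put
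\begin{equation}
\beta(P):=b(\delta P)+(2\pi i)^{-3}\langle\phi p,\nu_w\Delta^{-2}\rangle .
\label{betadef}
\end{equation}

To check convergence we may take $w=C_2$, the triangle whose vertices are the zeros of $u$, $v$ and $u+v$. It contains $\tau$ exactly when the Euclidean triangle with sides $u(\tau)$, $v(\tau)$, $(u+v)(\tau)$ is acute. Then $|\Delta|$ is at least a constant times the product of the shortest side and either other side. So Lemma~\ref{sum} applies in each of the three regions in which a given side is shortest. The sum does not depend on the norm used, hence $\beta$ is defined on the coinvariants~$\cD_2$. Lemma~\ref{period} gives $\d\beta=r\circ\delta$; in particular $\beta(P)$ extends smoothly to~$\mathbb H$.

Take $P=C_2\otimes\phi\,\Delta^{m-2}$ with $\phi$ invariant under $SL_2(\Z)\subset GL(V)$. Each edge of the triangle is reversed by an element of $SL_2(\Z)$, so $\delta P=0$. Cayley's identity gives
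\begin{equation}
\Delta^{m-2}(D)\,\Delta^{-2}=(2\pi i)^{4-2m}(m-1)!\,(m-2)!\,\Delta^{-m}.
\label{cayley}
\end{equation}
The triangles attached to one $SL_2(\Z)$-orbit of pairs $(u,v)$ cover $\mathbb H$ six times. So $\beta(P)$ is a nonzero multiple of the sum of $\wh\phi\,\operatorname{sign}(\Delta)\Delta^{-m}$ over the orbits, regularised by $|\Delta|^{-\varepsilon}$.

Let $\chi\ne1$ be a primitive character modulo $N$ with $\chi(-1)=(-1)^{m-1}$, and take $\wh\phi=\chi(\Delta)$ on~$\Z^4$. By primitivity $\phi$ is supported on the bases of $N^{-1}\Z^2/\Z^2$, so it is allowed. The sum equals $2\chi(t)^{\pm1}L(\chi,m)L(\chi,m-1)\ne0$. For $m$ odd, the indicator of the bases of $\frac12\Z^2/\Z^2$ gives, by inclusion and exclusion,
$$
2(2^{2-m}-1)(2^{2-m}-2)\zeta(m)\zeta(m-1)\ne0 .
$$
The characters of a given parity span the locally constant functions on~$T$.
\end{proof}

\subsection*{Punctured elliptic curves}
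The last lemma realises the coalgebras $\cF_N$ by functions.

\begin{lemma}
\label{elliptic}
For $N\ge3$ there is a system $\cL_N$, with an increasing filtration compatible with $\delta$, and an equivariant map of graded Lie coalgebras $\cF_N\to\operatorname{gr}\cL_N$, such that:
\begin{itemize}
\item[(a)] the first step of the filtration is the part of twist $1$, and on it $\epsilon$ agrees with \eqref{FD};
\item[(b)] if $f\in\cF_N$ has degree $2$ and type $(0,m)$, and $P$ is its lift of the same type to the second step, then $s(P)=\beta(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
The graded Lie algebra of the fundamental group of an elliptic curve with a nonempty set $J$ of punctures is generated by a basis $X,Y$ of $H$ and by elements $\st_a$, $a\in J$, with the relation $[X,Y]=\pm\sum\st_a$. The ideal generated by the $\st_a$ is free on $\bigoplus\Sym H\cdot\st_a$. Divide by the words in which some $\st_a$ occurs twice, that is, by the commutators of the kernels of the maps filling in one puncture. Call the quotient $\mathfrak p_b$ if $J=\Sigma\setminus\{b\}$, and $\mathfrak p_{ab}$ if $J=\Sigma\setminus\{a,b\}$. Let $\mathfrak n^d$ denote the lower central series of the image of the ideal.

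Let $\mathfrak d^d$ consist of the families $(D_b)_{b\in\Sigma}$ of derivations of the $\mathfrak p_b$ such that $D_bH\subset\mathfrak n^d$ and, for some $\psi_{ba}\in\mathfrak n^d\subset\mathfrak p_{ab}$,
\begin{equation}
D_b\st_a=[\psi_{ba},\st_a],\qquad D_b-D_a=\ad\psi_{ba}\ \text{ on }\mathfrak p_{ab}.
\label{paths}
\end{equation}
Then $[\mathfrak d^i,\mathfrak d^j]\subset\mathfrak d^{i+j}$. For $D\in\mathfrak d^d$, the defining relation gives $[X,D_bY]\equiv[Y,D_bX]$ in $\mathfrak n^d/\mathfrak n^{d+1}$, which is a free $\Sym H$-module. Hence $D_b\equiv\ad\varphi_b$ on $H$ for a unique $\varphi_b\in\mathfrak n^d/\mathfrak n^{d+1}$. It follows that $\psi_{ba}\equiv\varphi_b-\varphi_a$, so the leading term of $D_b$ is $\ad\varphi_b-\partial_\varphi$. Commutators of such operators are given by~\eqref{ihara}.

We have thus embedded $\operatorname{gr}\mathfrak d^1$ in~$\mathfrak i_N$. Let $\cL_N$ be the graded dual of~$\mathfrak d^1$. The part of degree 1 of $\cF_N$ has twist 1, and that of degree $d$ has twists at least~$d$. This gives the first half of~(a).

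Fix $t$, and identify $a\in\Sigma$ with the point $a_1\tau+ta_2$ of $\CC/(\Z\tau+\Z)$. The fundamental groups and path torsors of the punctured curves give admissible variations of mixed Hodge structure on $Y(N)$~\cite{Ha87}, whose graded pieces are sums of the $\Sym^lH(m)$. Let $\mathfrak h$ be the Lie algebra of the unipotent radical of the Tannaka group of all such variations. There are no nontrivial extensions of $\Q$ by $\Sym^lH(m)$ with $m\le0$, because $\HH^1(Y(N),\Sym^lH(m))$ has Hodge classes only for $m=1$~\cite{Zuc79}. So the constituents of $\mathfrak h$ have $m\ge1$. The action on the paths from $b$ to $a$ supplies the elements $\psi_{ba}$ of \eqref{paths}, so $\mathfrak h$ acts through the completion of~$\mathfrak d^1$.

Since $F^0\mathfrak h=0$, there is a unique tensor splitting of the weight filtration compatible with the Hodge filtration. It is holomorphic, and it coincides with Deligne's splitting. In it the connection is $\d-A$, where $A$ lies in $F^{-1}\mathfrak h$ by transversality and so is concentrated in twist~1. Complex conjugation has the form $v\mapsto e^s\bar v$ with $s$ in $\mathfrak h\otimes\CC$. Its horizontality is axiom~(ii), and (iii) is clear.

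The coefficient of $\st_a$ in $\varphi_b$ describes the extension of $H$ by $\Sym H\cdot\st_a$ inside the fundamental group of the curve punctured at $a$ and based at~$b$. This is the elliptic polylogarithm at the torsion point $a-b$. By Be\u\i linson and Levin \cite{BL94} (see also \cite[Section~1.1]{Ki15}), its component in $\Sym^kH$ is the Eisenstein class with residues $B_{k+2}/(k!\,(k+2))$, and for $k=0$ it is the Siegel unit. This holds up to signs, which we fix by the substitutions $\st_a\mapsto-\st_a$ and $H\to-H$. Comparison with \eqref{const} shows that $A=\omega$ and $s=\sigma$ on the functionals $(b;a;p)$. As $\sigma$ is injective on $\cE$, the map \eqref{FD} induces a well-defined $\epsilon$. This proves (i) and~(a).

For (b), let $f=(0;a_1,a_2;\Delta^{m-2})$; the general case differs by a translation. The value $s(P)$ is a fixed linear functional, independent of $N$, of the logarithm of the operator which compares Deligne's splitting with its conjugate, for the curve punctured at $a_1,a_2$ and based at~$0$. It therefore extends continuously to all distinct nonzero $a_1,a_2\in\R^2/\Z^2$. So does \eqref{betadef} at a generic $\tau$, by Lemma~\ref{sum}. Both extensions are invariant under $SL_2(\Z)$ acting on $(\tau,a_1,a_2)$.

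By \eqref{exact}, the difference $s(P)-\beta(f)$ is independent of $\tau$ at torsion points, and hence everywhere. Since $SL_2(\Z)$ has a dense orbit on $(\R^2/\Z^2)^2$, the difference is a constant~$c$.

Multiplication by 2 on the curve induces a morphism of mixed Hodge structures, which is 2 on $H$ and sends $\st_a$ to~$\st_{2a}$. So the value of $s(P)$ at $(a_1,a_2)$ is $4^{m-2}$ times the sum of its values at the sixteen halves of this pair. The same relation holds in $\cD_2$, and hence for~$\beta$. Thus $c=4^mc$, and $c=0$.
\end{proof}

\subsection*{Conclusion of the argument}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Replace $\cL$ by its direct sum with all the~$\cL_N$. Let $\cM$ be the quotient of $\cL\otimes\CC$ by the largest $GL(H)$-stable coideal which is killed by $\epsilon$ and by all values of $s$ for $t\in T$. Its part of twist 1 is $\cM_1=\cE\otimes\CC$. For $d\ge2$ put
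$$
\cM_d:=\Bigl\{P\in\cM:\delta P\in\sum_{i+j=d}\cM_i\wedge\cM_j\Bigr\}.
$$
This filtration is exhaustive, by induction on the twist. On $Q:=\operatorname{gr}\cM$, the cobracket is injective in degrees $d\ge3$. Lemma~\ref{elliptic} provides maps $\cF_N\to Q$.

We claim that they factor through a map $\cD\otimes\CC\to Q$ which is onto in degree~2. Note that if $P\in\cM$ has type $(l,m)$ with $m\ge2$ and $\delta P=0$, then $s(P)$ is independent of $\tau$ and equivariant. So $P=0$ if $l>0$, and $P$ is determined by the function $s(P)$ of $t\in T$ if $l=0$. Together with Lemma~\ref{elliptic}(b), this gives the factorisation in degree~2. In higher degrees it follows by induction from the injectivity of~$\delta$.

For surjectivity let $P\in\cM_2$ have twist $m\ge2$. If $m=2$ we may assume that $P$ is rational, since all of $\cL$ in twist 2 maps to~$\cM_2$. By \eqref{exact} and Lemma~\ref{inj}, subtracting an element of $\cD_2\otimes\CC$ achieves $\delta P=0$. By Lemma~\ref{beta}, a further subtraction achieves $P=0$. The claim is proved.

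Consider the total complex of group chains
$$
\mathbf C:=\bigoplus_{d\ge0}C_\bullet\bigl(GL_d(\Q),\Lambda^\bullet\rB(\Q^d)\bigr)_{\mathfrak S_d}\otimes\CC ,
$$
where the symmetric group acts by conjugation, hence trivially on homology. Block sum and the shuffle product make $\mathbf C$ a commutative differential graded algebra. It is acyclic for $d\ge3$, by Lemmas~\ref{koszul} and~\ref{vanish}. Passing to coinvariants gives an algebra map $\mathbf C\to\Lambda^\bullet\cD\otimes\CC\to\Lambda^\bullet Q$.

We construct a map of differential algebras $\Lambda^\bullet Q\to\mathbf C$ on generators. On $Q_1$ choose any linear lift. On $Q_2$ choose a lift to $\rB(\Q^2)\otimes\CC$. Its failure to commute with $\delta$ vanishes in the coinvariants $\Lambda^2\cE\otimes\CC$, so it can be corrected by a 1-chain with values in $\Lambda^2\rB(\Q^2)\otimes\CC$. For $P\in Q_d$ with $d\ge3$, the image of $\delta P$ is a cocycle, and we send $P$ to a primitive of it.

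The resulting endomorphism of the Lie coalgebra $Q$ is the identity in degrees 1 and~2. By the injectivity of $\delta$ it is the identity in all degrees. So $\Lambda^\bullet Q$ is a retract of $\mathbf C$, and is acyclic for $d\ge3$. Descending along the filtration, we obtain
\begin{equation}
\xi=\alpha+\delta P\quad\text{in }\Lambda^2\cM,\qquad\alpha\in\Lambda^2\cE\otimes\CC,
\label{red}
\end{equation}
with $\alpha$ and $P$ of type $(0,n)$.

It remains to make $\alpha$ rational. Let $\mathfrak u\subset\mathfrak g$ be the closed subalgebra generated by the image of the transpose of~$\epsilon$. It is defined over $\Q$ and contained in the dual of~$\cM$. Restricted to $\mathfrak u$, equation \eqref{red} is a linear equation over $\Q$ for $\alpha$ and $P$, so it has a rational solution. Lift the solution to $\cL$ and subtract it from~$\xi$. By \eqref{exact}, we are left to show that $r(\xi)$ is closed and has Eisenstein periods if the cocycle $\xi$ vanishes on~$\mathfrak u$.

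Fix any $t$, pass to a finite-dimensional subsystem, and form the central extension $\mathfrak g\oplus\CC z$ defined by~$\xi$. It contains $\mathfrak u$ as a subalgebra. Let $I$ and $\bar I$ be the solutions of $\d I=AI$ and $\d\bar I=\bar A\bar I$ in $\exp\mathfrak u$ which equal 1 at~$\tau_0$. Then $Ie^{s(\tau_0)}\bar I^{-1}$ satisfies (ii) in the extension, so that
$$
Ie^{s(\tau_0)}\bar I^{-1}=\exp\Bigl(s+z\int_{\tau_0}^\tau r(\xi)\Bigr).
$$
In particular $r(\xi)$ is closed. Let $\varpi(g)$ be its period on $g\in\Gamma(N)$. The maps $\mu(g)=I(g\tau_0)^{-1}g$ and $\bar\mu(g)=\bar I(g\tau_0)^{-1}g$ are homomorphisms to $\exp\mathfrak u\rtimes SL_2$. The equivariance of $s$ gives
$$
e^{s(\tau_0)}\bar\mu(g)e^{-s(\tau_0)}=\mu(g)\,e^{\varpi(g)z}.
$$
Hence $\varpi$ is the restriction of an algebraic homomorphism from the Zariski closure of $\bar\mu(\Gamma(N))$ to~$\CC$.

Let $\mathfrak u'$ be the Lie algebra generated by the values of~$\bar A$. A nonzero Eisenstein series has a nonzero cohomology class, so the closure maps onto $\mathfrak u'/[\mathfrak u',\mathfrak u']\rtimes SL_2$. It therefore equals $\exp\mathfrak u'\rtimes SL_2$. A homomorphism from this group to $\CC$ is an $SL_2$-invariant functional on $\mathfrak u'/[\mathfrak u',\mathfrak u']$. So $\varpi$ consists of the periods of a weight 2 component of $\bar A$, and $\bar\omega$ is cohomologous to~$\omega$.
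\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
For each $t$, conjugate the $q$-expansions of $f_j$ and $h_j$ by an automorphism of $\overline\Q$ which raises the relevant roots of unity to the power $t$, the choice being locally constant in~$t$. Let $\cL$ be spanned in type $(0,1)$ by the $f_j$, $1-f_j$, $h_j$ in $\mathbb K^\times\otimes\Q$, and in type $(0,k)$, $2\le k<n$, by the $\{f_j\}_k$ in $\mathcal B_k(\mathbb K)\otimes\Q$. With $\{f\}_1:=(1-f)^{-1}$, put
$$
\delta\{f\}_k=f\wedge\{f\}_{k-1},\qquad s(h)=\frac{\log|h|}{\pi i},\qquad s(\{f\}_k)=\frac{2\sL_k(f)}{(2\pi i)^k}.
$$
Since the units are Siegel products and $\sigma$ is injective, axiom (i) defines~$\epsilon$.

Axiom (ii) is the description of $\sL_k$ due to Be\u\i linson and Deligne~\cite{BD94}. Indeed, in the Lie algebra with basis $e_0$, $\ad_{e_0}^{k-1}e_1$ dual to $f$, $\{f\}_k$, the function
$$
I=\exp\Bigl(\sum_k\frac{\mathrm{Li}_k(f)}{(2\pi i)^k}\ad_{e_0}^{k-1}e_1\Bigr)\exp\Bigl(\frac{\log f}{2\pi i}\,e_0\Bigr)
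$$
satisfies $\d I=AI$ and $I\bar I^{-1}=e^s$. So $\cL$ is a system, and $\xi=\sum c_j\{f_j\}_{n-1}\wedge h_j$ is a cocycle in it.

In \eqref{r}, the term $k=1$ is $-2(2\pi i)^{-n}\sum c_j\,i\sL_{n-1}(f_j)\,\d\arg h_j$. For $k\ge2$, the value of $\ad_s^{k-1}(A-\bar A)$ on $\{f\}_{n-1}$ is $-2^k(2\pi i)^{1-n}\log^{k-2}|f|\,\vartheta_{n-k}(f)$. Comparing with \eqref{eta}, we find
$$
r(\xi)=-2(2\pi i)^{-n}\eta_n(\xi).
$$

Let $\alpha$ be given by Theorem~\ref{th3}. It is represented by $\phi\,\Delta^{n-2}$, where $\phi$ has rational values and, after scaling, $\wh\phi$ is a function on $(\Z/N'\Z)^4$. The forms $r(\xi)$ and $r(\alpha)$ have the same period on the preimage of $\gamma^0$ in $Y(N')$. Lemma~\ref{period} and \eqref{cayley} now give
$$
\int_{\gamma^0}\eta_n(\xi)=\frac c{(2\pi i)^{n-1}}\sum_{\substack{(u,v)\in\Z^4/\Gamma(N')\\\Delta\ne0}}\frac{\wh\phi(u,v)\,(\gamma^0\cdot\{u,v\})}{\Delta(u,v)^n},
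$$
with $c\in\Q$ independent of~$\gamma$. This is \eqref{main}, with $\psi(u,v)=c\,(\wh\phi(u,v)+(-1)^n\wh\phi(u,-v))$.

Intersection with $\gamma^0$ factors through the cuspidal part of the modular symbols. So the Dirichlet series of \eqref{F} is a finite sum of Godement--Jacquet integrals, over the finite ad\`eles, of matrix coefficients of cuspidal representations of weight~2. Each of them is a Dirichlet polynomial times the $L$-series of a newform~\cite{GJ72}. Hence $F$ is a cusp form of weight 2 for a congruence subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
We use the model of $Y_1(N)$ whose functions over $\Q$ have rational $q$-expansions. Then $\eta_n(\xi)$ is the same for all~$t$. Project its class, on the union of the components of level $N'$, to the Hecke component of~$E$. By Theorem~\ref{th3}, \eqref{hecke} and \eqref{cayley}, the projection is Poincar\'e dual to a rational multiple of
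$$
(2\pi i)^{1-n}L^S(E,n)\sum_k\frac{z_k}{k^n}.
$$
Here $k$ runs over the positive integers with prime factors in $S$, and $z_k$ is the projection of $\sum_{|\Delta|=k}\wh\phi(u,v)\operatorname{sign}(\Delta)^n\{u,v\}$.

As $\phi$ has rational values, a Galois automorphism replaces $\wh\phi(u,v)$ by $\wh\phi(cu,cv)$ with $c\in\wh\Z^\times$. It thus acts on $z_k$ as a scalar matrix in $GL_2(\wh\Z)$, and such matrices act trivially on the component of~$E$. So the $z_k$ are rational. By \cite{GJ72}, their generating series is a rational function of the variables $\ell^{-s}$, $\ell\in S$. Its value at $s=n$ is therefore rational, as are the missing Euler factors of $L(E,n)$.
\end{proof}

\section{Applications}
\label{s3}

Suppose that a Mahler measure $\mathrm m(P)$ has been written as a rational multiple of $(2\pi i)^{1-n}\int_\gamma\eta_n(\xi)$, where $\gamma$ is a closed path on an elliptic curve $E/\Q$ and $\xi$ is a cocycle without residues. Suppose also that the functions $f_j$, $1-f_j$, $h_j$ lie in $\Q(E)$ and become units under a parameterisation $X_1(N)\to E$. Pulling back $\gamma$ and $\xi$, we get from Theorem~\ref{th2}
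$$
\mathrm m(P)\in\Q\cdot\frac{L(E,n)}{\pi^{2n-2}}=\Q\cdot L'(E,2-n).
$$
For $n=3$, conclusions of this kind were derived by Trieu \cite{Tr23} from Be\u\i linson's conjecture. For modular units over $\Q$ the conjecture is no longer needed.

\begin{example}
In \cite[Section~4]{Zu14} the measure $\mathrm m((1+x)(1+y)-z)$ is reduced to the cocycle $\{X\}_2\otimes Y-\{Y\}_2\otimes X$ on a curve $E$ of conductor 15, where $X$, $Y$, $1-X$, $1-Y$ are modular units over~$\Q$. The zeros and poles of $X$ and $Y$ are rational points, so the residues vanish. Hence the measure is a rational multiple of $L'(E,-1)$, with no further computation. The multiple itself was determined by Brunault~\cite{Br23}.
\end{example}

\begin{example}
The curve $E\colon h(1-h)=f^2(1-f)$ is $X_1(11)$. If $w$ is one of $f$, $h$, $h/f$, $h/f^2$, $h^2/f^3$, then $w$ and $1-w$ have their zeros and poles among the five rational points, which are cusps. Since $(1-f)/(1-h)=h/f^2$, the element
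$$
\xi_3=\{f\}_2\otimes h+\{h\}_2\otimes f
$$
is a cocycle. It has no residues, so all periods of $\eta_3(\xi_3)$ lie in $\Q\cdot L(E,3)/\pi^2$.

For the same reason the five-term relation takes the form
$$
\{f\}_2-\{h\}_2+\{h/f\}_2+\{h/f^2\}_2-\{h^2/f^3\}_2=0 .
$$
Tensored with $f\wedge h$, this is the cocycle condition for
$$
\xi_4=\{f\}_3\otimes h+\bigl(\{h\}_3-\{h/f\}_3-\{h/f^2\}_3+\tfrac12\{h^2/f^3\}_3\bigr)\otimes f .
$$
The residues of $\xi_4$ are $\zeta(3)$ at $(f,h)=(0,1)$ and $(1,0)$, and $-\zeta(3)$ at $(0,0)$ and at infinity. Therefore, for every closed path $\gamma$ on $Y_1(11)$,
$$
\frac1i\int_\gamma\eta_4(\xi_4)\in\Q\cdot\frac{L(E,4)}{\pi^3}+\Q\cdot\pi\zeta(3).
$$
\end{example}

\section{Arbitrary modular units}
\label{s4}

Every modular unit is a constant times a Siegel product. One would like Theorem~\ref{th1} to hold for arbitrary algebraic constants, as Be\u\i linson's conjectures predict. We have not proved this.

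The obstacle is the following. A combination of symbols of Siegel units can have a regulator cohomologous to $\sum\log|c_j|\,\d\arg h_j$, where the $c_j$ are cyclotomic units. Once such constants are admitted, the difference has a primitive which is not accounted for by $\cD_2$, and the fundamental groups of Lemma~\ref{elliptic} do not supply it. The difficulty does not arise for units defined over~$\Q$.

Two further features of the weight 2 formula are missing in higher weight. We do not treat paths joining two different cusps, for which the values at the cusps of the primitive in \eqref{red} would be needed. We also give no bound for the level $N'$, so the rational number in Theorem~\ref{th2} is not made explicit. An effective form of Lemma~\ref{vanish} would be the main step towards computing it.

\end{document}
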